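# Quasi-classical chaos without threshold in a tilted lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Bose-Einstein condensate in an infinite, strongly tilted lattice, in the tight-binding mean-field description. We prove that it has chaotic states that stay localized for all times, however weak the nonlinearity. The chaos can be read in the mean position of the gas: its Bloch oscillations revive at intervals that follow any prescribed binary sequence, and its power spectrum has an absolutely continuous part. The maximum Lyapunov exponent of these states is of first order in the nonlinearity, with an explicit lower bound.

---

Ultracold gases make it possible to watch a matter wave obey a nonlinear equation. Interactions add a cubic term to the equation of a condensate, whose solutions can then be as sensitive to initial conditions as classical trajectories. A tilted optical lattice is a natural place to study this "quasi-classical" chaos [1]. Without interactions the gas stays localized and moves periodically, so any irregularity comes from the nonlinearity. How much nonlinearity is needed?

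Lepers, Zehnlé and Garreau [2] studied this question numerically for a condensate restricted to three wells. For given initial conditions, they found a critical nonlinearity at which the mean position develops a dense spectrum and the Lyapunov exponent becomes positive. They estimated it by a separatrix criterion. Simulations of long lattices later found chaos and subdiffusion [3,4]. At strong tilt, Ref. [3] detected no positive exponent but left open whether it vanishes, while Ref. [4] argued for spreading by assuming that the resonant part of the equation is not integrable.

On the analytical side, Melnikov's method gives chaos in a trimer [5]. The infinite tilted lattice is known to have stationary states [6] and, with added disorder, quasi-periodic ones [7]. That resonant linear frequencies can sustain chaos at vanishing nonlinearity was observed long ago for a few oscillators [8]. This idea has been made rigorous for some Hamiltonian PDEs, over long but finite times [9,10].

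Here we prove chaos on the whole tilted lattice, for all times and at arbitrarily weak nonlinearity. We use constrained minimization of the action, following Mather [11] and Bessi [12]. The use of minimality to bound momenta goes back to Bernstein and Katok [13]. The new step is to apply it well by well, at a cost that is summable along the lattice. This controls infinitely many resonant modes without any small-divisor condition.

The condensate obeys the single-band Gross-Pitaevskii equation

$$
i\dot\psi_n=-J(\psi_{n+1}+\psi_{n-1})+Fn\psi_n+g|\psi_n|^2\psi_n,\qquad \sum_{n\in\mathbb Z}|\psi_n|^2=1, \tag{1}
$$

with hopping $J>0$ and force $F>0$. Put $\zeta=J/F$, and let $\Psi_t$ be the flow on $\ell^2$. The mean position is $X(t)=\sum n|\psi_n|^2$. Its Bloch amplitude $A(t)$ is half the difference between the maximum and the minimum of $X$ on $[t,t+2\pi/F]$.

**Theorem.** *There are constants $\zeta_0,\gamma,C_0,C_1>0$ with the following property. Let $0<\zeta\le\zeta_0$ and $0<|g|\le\gamma J$, and put $\tau=C_0/(|g|\zeta)$. Then Eq. (1) has a compact invariant set $\mathcal K\subset\ell^2$ such that:*

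*(a) Every state in $\mathcal K$ satisfies $|\psi_n|^2\le C_1 2^{-|n|}$.*

*(b) For every sequence $(a_j)\in\{1,2\}^{\mathbb Z}$ there are an orbit in $\mathcal K$ and times $t_j$ with $|t_{j+1}-t_j-a_j\tau|\le\tau/10$ and $A(t_j)\ge\zeta$. At times at least $\tau/10$ away from all the $t_j$, one has $A(t)\le\zeta/2$.*

*(c) The topological entropy on $\mathcal K$ is at least $\ln2/(3\tau)$. For some ergodic invariant measure on $\mathcal K$, the power spectrum of $X(t)$ has a nonzero absolutely continuous part.*

*(d) On every orbit in $\mathcal K$, the maximum Lyapunov exponent $\lambda=\liminf_{t\to\infty}t^{-1}\ln\|d\Psi_t\|$ satisfies*

$$
|g|J/F\le\lambda\le|g|.
$$

*Up to translation, the same holds for every truncation to four or more consecutive Wannier-Stark states.*

The map $\psi_n\to(-1)^n\bar\psi_{-n}$ reverses the signs of $g$ and $X$, so we take $g>0$.

The mechanism is easiest to see in a smaller system, a pendulum coupled to a rotor:

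$$
L_0=\tfrac12\dot x^2+1+\cos x+\tfrac9{10}(\dot y^2+1)+b\cos\phi,\qquad \phi=y-\tfrac23x. \tag{2}
$$

Dots now denote derivatives in a scaled time $s$. Let $T$ be a large multiple of $2\pi$ and set $b=e^{-\sqrt T}$. Throughout, $o(1)$ refers to $T\to\infty$, and constants are absolute unless stated otherwise.

Put $V(x)=2|\cos(x/2)|$. Up to terms depending only on the endpoints, the action of $L_0$ is

$$
\mathcal A=\int(E+b\cos\phi)\,ds,\qquad E=\tfrac12(\dot x-V(x))^2+\tfrac9{10}(\dot y-1)^2. \tag{3}
$$

The separatrix $\sigma(s)=2\arctan\sinh s$ solves $\dot\sigma=V(\sigma)=2\operatorname{sech}s$. Define

$$
\mu_\pm(\varphi)=\mp\sin\varphi+\tfrac23\int_{\mathbb R_\pm}\dot\sigma\cos(\varphi+s-\tfrac23\sigma)\,ds .
$$

Since $\sigma$ is odd, their sum is the Melnikov potential

$$
\mu_+(\varphi)+\mu_-(\varphi)=\mu\cos\varphi,\qquad \mu=\tfrac43\int_0^\infty\dot\sigma\cos(s-\tfrac23\sigma)\,ds. \tag{4}
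$$

The constant $\mu$ is positive. Indeed, on $[0,2]$ the phase $s-\frac23\sigma$ is convex and at least $-s/3$, and $\sigma(2)>2.4$. Its modulus is thus at most $2/3$ there, so the last integral exceeds $\frac79(2.4)-(\pi-2.4)>1$.

Call a *passage* any path on $[0,S]$, with $S$ free, such that $x(0)=0$, $x(S)=2\pi$ and $\Delta=y(S)-y(0)\in[T/2,3T]$. Let $\phi_0,\phi_1$ be the end values of $\phi$, and put $x_*(s)=\sigma(s)+\pi+\sigma(s-S)$.

**Lemma.** *(i) For any such endpoints there is a passage with $S=\Delta$ and $\mathcal A=b[\mu_+(\phi_0)+\mu_-(\phi_1)+o(1)]$.*

*(ii) Every passage with $\mathcal A\le b(S+T)$ satisfies $\mathcal A\ge b[\mu_+(\phi_0)+\mu_-(\phi_1)+o(1)]$, $\int E=O(bT)$, and*

$$
|S-\Delta|+|x-x_*|+|y-y(0)-s|=O(b^{1/5}). \tag{5}
$$

*Proof.* (i) Take $y=y(0)+s$ and $x=x_*$, with an affine correction of size $O(e^{-S})$ to match the ends. Then $\int E=O(Se^{-S})=o(b)$. Integrating the identity $\cos\phi=(\sin\phi)^{\cdot}+\frac23\dot x\cos\phi$ gives the stated value.

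(ii) By Cauchy-Schwarz and the hypothesis,

$$
\tfrac9{10}(S-\Delta)^2/S\le\int E\le b(2S+T).
$$

Hence $S\le6T$ and $\int E=O(bT)$. Therefore $\epsilon=\int(|\dot x-V|+|\dot y-1|)=O(\sqrt b\,T)$, which proves (5) for $S$ and $y$.

The function $V$ is 1-Lipschitz. By Gronwall's inequality, $x-x_*=O(b^{1/4}T)$ within a time $\frac14\ln(1/b)$ of either end. At the two inner ends of these intervals, $x=\pi+O(b^{1/4}T)$. Since $V\ge0$, $x$ never decreases by more than $\epsilon$, so the same estimate holds between them. This proves (5). Finally, $\int\cos\phi$ differs from its value in (i) by $O(b^{1/5}T)=o(1)$, and $E\ge0$. ∎

We now return to the condensate. The eigenstates of the linear part of (1) are the Wannier-Stark (WS) states, the Bessel functions $\mathcal J_{n-m}(2\zeta)$, with energies $Fm$. Their amplitudes $c_m$ are defined by $\psi=Uc$, where $U=\exp[\zeta(\Sigma-\Sigma^{-1})]$ and $(\Sigma c)_n=c_{n-1}$.

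For the moment we keep only the states in a finite interval $\Lambda\supset\{0,1,2,3\}$. All estimates will be uniform in $\Lambda$. Write $c=u/\sqrt N$ and $g'=g/N$, where $N=6+o(1)$ is fixed below. The Hamiltonian is

$$
H=FD+g'Q,\qquad D=\sum n|u_n|^2,\qquad Q=\tfrac12\sum|(Uu)_n|^4 .
$$

To keep track of spatial decay, treat $u$ and $\bar u$ as independent complex variables in a large ball $|u_n|,|\bar u_n|\le C2^{-|n|/2}$, which may shrink finitely often. Say that an analytic function has *size* $\epsilon$ if its derivatives in $u_n$ and $\bar u_n$ are bounded by $\epsilon\,2^{-3|n|/2}$. The operators $U^{\pm1}$ are bounded in both weighted supremum norms, uniformly for complex $|\zeta|\le1$. So $Q$ has size $O(1)$, and the remainder of order $k$ of its Taylor series in $\zeta$ has size $O(\zeta^k)$.

Cauchy's estimate gives three further facts.

- A Poisson bracket multiplies sizes, up to a constant.
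- A function of size $\epsilon$ has second derivatives $O(\epsilon\,2^{-(|n|+|m|)/2})$. For small $\epsilon$, its linearized flow is bounded on $\ell^2$ and in the norm $\sup 2^{3|n|/2}|u_n|$.
- Composition with such a flow preserves sizes up to a constant, because Hamiltonian vector fields transform by the linearized flow.

Let $\bar Q$ be the average of $Q$ over the rotations $\mathcal R_\vartheta:u_n\to e^{-in\vartheta}u_n$. Introduce populations and phases by $u_n=\sqrt{I_n}e^{-i\theta_n}$, and put $\Phi_n=\theta_{n-1}-2\theta_n+\theta_{n+1}$. Expanding $U$ to second order gives $\bar Q=\frac12\sum I_n^2+\zeta^2Z+O(\zeta^3)$ in size, with

$$
Z=\sum_n\Big(4I_nI_{n+1}-2I_n^2-2I_n\sqrt{I_{n-1}I_{n+1}}\cos\Phi_n\Big).
$$

The nonresonant part $\tilde Q=Q-\bar Q$ is removed by the flow $\Theta_t$ of

$$
G=\frac{g'}{2\pi F}\int_0^{2\pi}(\vartheta-\pi)\,Q\circ\mathcal R_\vartheta\,d\vartheta .
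$$

This function has size $O(g\zeta/F)=O(\gamma\zeta^2)$ and satisfies $\{FD,G\}=-g'\tilde Q$. Hence, exactly,

$$
\begin{aligned}
H\circ\Theta_1&=FD+g'\bar Q+g'\!\int_0^1\{\bar Q+t\tilde Q,G\}\circ\Theta_t\,dt\\
&=FD+g'\Big[\tfrac12\sum I_n^2+\zeta^2(Z+Z')\Big],
\end{aligned} \tag{6}
$$

where $Z'$ has size $O(\zeta+\gamma)$. The transformation preserves the norm and commutes with global phase rotations. From now on $I$ and $\theta$ denote the transformed variables.

We look for solutions near the population profile

$$
\rho_n=3-n+\eta\quad(0\le n\le3),\qquad \rho_n=\eta'\,2^{-|n|}\quad\text{otherwise},
$$

and set $N=\sum_{n\in\Lambda}\rho_n$. Call the first four wells the *core* and the others the *tail*. The profile is linear on the core, which makes both $\Phi_1$ and $\Phi_2$ resonant.

Put $\kappa_n=2\rho_n\sqrt{\rho_{n-1}\rho_{n+1}}$. The parameters are chosen in the following order:

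1. $T$ is large, and $\delta=e^{-T^2}$.
2. $\eta=O(b^2)$ is fixed by $\kappa_2/\kappa_1=b$.
3. $\eta'\ll\delta^2$.
4. $\zeta_0$ and $\gamma$ are small enough, depending on the previous choices.

Rescale by $I_n=\rho_n+\Omega\zeta P_n$ and $s=g'\Omega\zeta t$, where $\Omega^2=6\kappa_1=24\sqrt3+o(1)$. The Hamiltonian becomes

$$
\omega\cdot P+\tfrac12|P|^2+(Z+Z')/\Omega^2,\qquad \omega_n=(Fn/g'+\rho_n)/(\Omega\zeta).
$$

In the last term only, replace $P_n$ by $R_n\chi(P_n/R_n)$, where $R_n=\rho_n/\sqrt\zeta$. Here $\chi$ is smooth, $|\chi|\le2$, $\chi(p)=p$ for $|p|\le1$, and $\chi'=0$ for $|p|\ge2$. We will check that this cutoff is never reached. We take $\zeta_0$ so small that $R_n\ge T^22^{-|n|}$. Up to a constant, we obtain

$$
\mathcal H=\omega\cdot P+\tfrac12|P|^2-\tfrac16(\cos\Phi_1+b\cos\Phi_2)+r(P,\theta), \tag{7}
$$

$$
|\partial_{\theta_n}r|+R_n|\partial_{P_n}r|\le\delta\,4^{-|n|},\qquad \|\nabla^2r\|_{\ell^2\to\ell^2}\le\delta,\qquad |r|\le C\delta. \tag{8}
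$$

To verify (8), use the complex domain $|I_n-\rho_n|\le\rho_n/2$, $|\operatorname{Im}\theta_n|\le1$. There a function of size $\epsilon$ has $\theta_n$-derivative $O(\epsilon4^{-|n|})$ and $I_n$-derivative $O(\epsilon2^{-|n|})$, with constants depending on the profile. Cauchy's estimate, applied in either index, bounds its Hessian in $(I,\theta)$ on $\ell^2$. In particular, its $II$ entries are $O(\epsilon\,2^{-||n|-|m||})$.

The remainder $r$ has three parts. The terms $\kappa_n\cos\Phi_n$ with $n\ne1,2$ have $\kappa_n\le C\sqrt{\eta'}\,4^{-|n|}$, with $C$ absolute. The difference $Z(I,\theta)-Z(\rho,\theta)$ gains a factor $\sqrt\zeta$ from the cutoff. The term $Z'$ gains a factor $\zeta+\gamma$. The second derivative of the cutoff adds only $O(\zeta^{3/2})$ to the Hessian. This proves (8).

By (8), $\mathcal H$ is uniformly convex in $P$, so it has a Lagrangian. Set $x=\Phi_1$, $\phi=\Phi_2$ and $y=\phi+\frac23x$. The gradients of $x$ and $y$ are orthogonal, with squared lengths $6$ and $10/3$, and both are orthogonal to $\omega$.

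Their orthogonal complement has an orthogonal basis of integer vectors $f_k$: the unit vectors of the tail, together with $(1,1,1,1)$ and $(-3,-1,1,3)$ on the core. Let $q_k$ and $\bar\omega_k$ be the components of $\theta$ and $\omega$ along the $f_k$, and put $v=\dot\theta-\omega$. With a suitable additive constant, the Lagrangian is

$$
L=\tfrac16L_0+\tfrac12\sum_k|f_k|^2(\dot q_k-\bar\omega_k)^2+W,\qquad
W=-\min_p\big[\tfrac12|p|^2+r(v+p,\theta)\big]. \tag{9}
$$

Thus the pendulum and rotor of Eq. (2) appear inside the condensate. The Lagrangian is autonomous and $2\pi$-periodic in each $q_k$, and $|W|\le C\delta$. By (8) and the formula for $W$, an arbitrary change of $(q_k,\dot q_k)$ alters $W$ by at most $\delta_k$. Here $\delta_k=8\delta\,4^{-|n|}$ for the tail well $n$, and $\delta_k=32\delta$ for the two core directions.

The key observation is that a jump in the phases $q_k$ can be repaired cheaply. Suppose $q_k$ jumps at some time. On the following interval of length $\delta_k^{-1/2}$, replace $q_k-\bar\omega_ks$ by an affine function that starts at its left limit and rejoins the old path modulo $2\pi$. Its increment can be taken at most $\pi$ in modulus. If the path ends earlier, use a constant.

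The new kinetic action of $q_k$ on this interval and the change in $\int W$ are both $O(\sqrt{\delta_k})$. Repairing all the phases, one after another, therefore costs at most

$$
C\sum_k\sqrt{\delta_k}=O(\sqrt\delta), \tag{10}
$$

regardless of the number of wells.

Given $(a_j)$, choose integers $m_j$ with $m_{j+1}-m_j=a_jT/2\pi$. Define *gate* $j$ by

$$
x=2\pi j,\qquad |\phi-(2m_j+1)\pi|\le\pi .
$$

Minimize $\int L\,ds$ over paths that meet gates $-M,\dots,M$ at free times $s_{-M}<\dots<s_M$. At the two ends, $\phi$ is fixed at the center of its gate and the $q_k$ are free. Since $L\ge c(1+|v|^2)$ for some $c>0$, a bound on the action bounds each duration above and away from zero. Convexity in $v$ and periodicity in $q$ then give a minimizer by the direct method.

Consider one or two consecutive segments between gates, with duration $S$ and reduced action $\mathcal A$. Replace $(x,y)$ there by any admissible path with the same ends, of duration $S'$ and reduced action $\mathcal A'$. Set $\dot q_k=\bar\omega_k$ on the new piece, translate the rest of the path in time, and repair the jumps. Minimality and (10) give

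$$
\mathcal A+3\sum_k|f_k|^2\!\int(\dot q_k-\bar\omega_k)^2\le\mathcal A'+C\delta(S+S')+C\sqrt\delta. \tag{11}
$$

Apply this first to one segment, using the passage of Lemma (i) for comparison. We get $\mathcal A\le b(S+T)$, so Lemma (ii) holds on every segment. In particular, $s_{j+1}-s_j=a_jT+O(1)$, and $\int|v|^2=O(T)$ on each segment.

Next apply it to the two segments adjacent to gate $j$, moving the crossing value $\phi_j=\phi(s_j)$ to the center of the gate. The contributions of the outer ends cancel, and (4) leaves

$$
\mu\cos\phi_j\le-\mu+o(1). \tag{12}
$$

So the minimizer crosses every gate within $o(1)$ of its center.

By (5), $x-2\pi j$ changes sign on $[s_j-1,s_j+1]$, while $\phi$ stays within $1+o(1)$ of the center. Every uniformly close path therefore also meets the gate. The constraints are thus inactive, and the minimizer solves Hamilton's equations for (7).

It remains to remove the cutoff. For a tail well, apply the repair on any interval of length $\delta_k^{-1/2}$, now without a jump. Minimality gives $\int v_n^2=O(\sqrt{\delta_k})$, so $|v_n|=O(\sqrt{\delta_k})$ somewhere in the interval. Also $v_n=P_n+\partial_{P_n}r$ and $|\dot P_n|\le\delta_k$. Once $M$ is large enough for such intervals to fit, it follows that

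$$
|P_n|\le C\sqrt\delta\,2^{-|n|}\quad\text{at all times}.
$$

In the core, $|v|=O(1)$ somewhere on each segment and $\dot P_n=O(1)$, so $P_n=O(T)$. Hence $|P_n|<R_n$ for every $n$, and we have a solution of the uncut equations.

Adding an arbitrary function of $s$ to all the phases is an admissible variation, and it gives $\sum P_n=0$. Therefore $\sum I_n=N$ and $\|\psi\|=1$.

Now put $s_0=0$. Let $M\to\infty$ and then $\Lambda\uparrow\mathbb Z$, along subsequences. The bound $|c_n|^2\le C2^{-|n|}$ confines all states to a compact subset of $\ell^2$, and the equations of motion make each coordinate equicontinuous. The limits therefore solve (1) for all times and have norm one. Let $\mathcal K$ be the closure of the union of these orbits. This proves (a). For a truncation, the second limit is omitted.

We next show that the mean position records the passages. The WS eigenvalue equation gives

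$$
X=\sum n|c_n|^2+2\zeta\operatorname{Re}B,\qquad B=\sum\bar c_nc_{n+1}.
$$

By energy conservation, the first term varies by at most $g/2F\le\gamma\zeta/2$. Over one Bloch period, $c$ follows the linear evolution up to $O(g/F)$ in $\ell^2$, so $B$ makes one full turn up to the same error. Only two terms of $B$ are not $o(1)$, and we find

$$
A/\zeta=2|B|+O(\gamma)=\tfrac13\big|\sqrt6\,e^{ix}+\sqrt2\big|+o(1). \tag{13}
$$

Up to $o(1)$, this equals $(\sqrt6+\sqrt2)/3>1.2$ at a gate, and $(\sqrt6-\sqrt2)/3<0.4$ where $x=\pi+o(1)$ modulo $2\pi$. Take $t_j=s_j/(g'\Omega\zeta)$ and $C_0=6T/\Omega$. Then (5) proves (b), with margins that survive the limits.

Suppose that two of these signals, both with $t_0=0$, differ by less than $\zeta/2$ on $[0,3n\tau]$. By (b), each of the first $n$ revivals of either signal lies within $\tau/10$ of a revival of the other. Corresponding intervals between revivals then differ by at most $\tau/5$, which forces $a_0,\dots,a_{n-1}$ to agree. So there are $2^n$ separated signals. The time-shift flow on the set of signals $X(\cdot)$, which is a continuous factor of $\mathcal K$, has entropy at least $\ln2/(3\tau)$.

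By the variational principle [14], this factor has an ergodic measure of positive entropy. Lift it to an ergodic measure on $\mathcal K$, and choose $t_*>0$ for which $\Psi_{t_*}$ is ergodic. We use the Rokhlin-Sinai theorem [15]: an ergodic automorphism has Lebesgue spectrum on the orthogonal complement of the functions measurable with respect to its Pinsker algebra, its largest zero-entropy factor.

This algebra is invariant under the flow. If $X$ were measurable with respect to it, the signal factor would have zero entropy. Hence $X$ has a nonzero component in the orthogonal complement. The spectral measure of that component is absolutely continuous modulo $2\pi/t_*$, and so also on the real line. This proves (c).

We finally compute the growth of tangent vectors, working first with finite $\Lambda$. By (8), omitting $r$ changes the orbit and its linearization by at most $\delta e^{O(T)}$ over a time $O(T)$. This is smaller than every margin below. We may therefore use, on each such interval,

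$$
\ddot x=-\sin x+\tfrac23b\sin\phi,\qquad \ddot y=-\tfrac59b\sin\phi,\qquad \ddot q_k=0. \tag{14}
$$

These equations sharpen (5). On a segment, the difference $d=x-x_*$ satisfies $\mathcal Ld=O(b+d^2)$ with boundary values $o(b)$, where

$$
\mathcal L=-\partial_s^2+1-2\operatorname{sech}^2s-2\operatorname{sech}^2(s-S).
$$

The function $h=(1-e^{-s})(1-e^{s-S})$ satisfies $0\le h\le\min(1,s,S-s)$. Since $\sup 2s\operatorname{sech}^2s<1$, it obeys $\mathcal Lh\ge c>0$. The maximum principle gives $\|d\|_\infty\le C(b+\|d\|_\infty^2)$. As $d=o(1)$, we conclude that $d=O(b)$, and then $\dot d=O(b)$.

Let $\xi$ and $z$ be the variations of $x$ and $y$. They obey

$$
\ddot\xi=-\xi\cos x+\tfrac23b(z-\tfrac23\xi)\cos\phi,\qquad \ddot z=-\tfrac59b(z-\tfrac23\xi)\cos\phi .
$$

Put $\xi_+=\xi+\dot\xi$. Collect $\xi-\dot\xi$, $z$, $\dot z$ and the variations of $|f_k|q_k$ and $|f_k|\dot q_k$ in a vector $Y$. We show that the cone $|Y|\le\xi_+$ is preserved and expanded. Set $s_c=\frac35\ln(1/b)$ and $\varepsilon=e^{-s_c}=b^{3/5}$.

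At times farther than $s_c$ from the gates, $\cos x=-1+o(1)$. Up to couplings $o(1)$, $\xi_+$ grows there at rate $1$ and $|Y|$ at rate at most $1/2$. Any cone of fixed aperture about the $\xi_+$ axis is therefore preserved, and $\xi_+$ grows at rate $1-o(1)$.

To cross a gate, place it at $s=0$, $x=0$, and normalize $\xi_+(-s_c)=8\varepsilon$. The equation $\ddot\xi=-\xi\cos\sigma$ has the solutions $\dot\sigma$ and $w=\sinh s+s\operatorname{sech}s$, with Wronskian $4$. Write

$$
(\xi,\dot\xi)=\alpha(\dot\sigma,\ddot\sigma)+\beta(w,\dot w).
$$

The cone condition gives $\alpha=1+o(1)$, $\beta=O(\varepsilon^2)$ and $z,\dot z=O(\varepsilon)$ at $s=-s_c$. Since $x-\sigma=O(b)$, variation of constants gives

$$
e^{-|s|}|\dot\alpha|+e^{|s|}|\dot\beta|+|\ddot z|\le Cb(|\xi|+|z|).
$$

As long as $|\alpha|\le2$, $|\beta|\le bs_c$ and $|z|\le\varepsilon s_c^2$, integrating this inequality yields the stronger bounds

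$$
\alpha=1+o(1),\qquad \beta=O(b),\qquad z=O(\varepsilon s_c),\qquad \dot z=O(\varepsilon).
$$

They therefore hold on all of $[-s_c,s_c]$. In particular, $(\xi,\dot\xi)$ is within $o(1)$ of $(\dot\sigma,\ddot\sigma)$ in $L^1$, and $|Y(s_c)|=O(\varepsilon s_c)$.

To find $\xi_+(s_c)$, use the variation of the pendulum energy, $\mathcal E=\dot x\dot\xi+\xi\sin x$. It starts at $O(\varepsilon^2)=o(b)$ and obeys

$$
\dot{\mathcal E}=\tfrac23b\big[\dot\xi\sin\phi+\dot x(z-\tfrac23\xi)\cos\phi\big].
$$

Insert $\phi=\phi_j+s-\frac23\sigma+o(1)$ and integrate the term $\ddot\sigma\sin\phi$ by parts. The terms in $\dot\sigma^2$ cancel, and (4) and (12) give

$$
\mathcal E(s_c)=-b\mu\cos\phi_j+o(b)=b(\mu+o(1)).
$$

At $s_c$, both $\dot x$ and $\sin x$ equal $4\varepsilon(1+o(1))$, while $\xi,\dot\xi=O(b/\varepsilon)$. Hence

$$
\xi_+(s_c)=\tfrac14(\mu+o(1))\,b^{2/5}.
$$

This is much larger than both $|Y(s_c)|$ and the initial value $8b^{3/5}$. The vector thus leaves the gate well inside the cone, with $\xi_+$ increased.

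Since $s_c=o(T)$, the overall growth rate is at least $1-o(1)$ in the time $s$. In the original time it is at least

$$
(1-o(1))\,g\zeta\,\Omega/N=\big[(4/3)^{1/4}-o(1)\big]\,gJ/F>gJ/F .
$$

The $\xi_+$ axis and the functional $\xi_+$ involve only the core, and $d\Theta_1^{\pm1}$ are bounded on $\ell^2$. Consequently $\|d\Psi_t\|\ge c\,e^{gJt/F}$ for $t\ge0$, with $c>0$ independent of $\Lambda$, of the orbit and of the starting time.

In the interaction picture, the linearized equation is built from multiplication by $|\psi|^2$ and $\psi^2$. These operators are compact and converge in norm in the limits taken above, so the bound holds on all of $\mathcal K$. In the other direction, only the term $g\psi_n^2$ can change the norm of a tangent vector, which gives $\|d\Psi_t^{\pm1}\|\le e^{g|t|}$. This proves (d) and completes the proof of the theorem. ∎

The result is compatible with the threshold of Ref. [2], which concerns fixed initial conditions in three wells. With three wells, $\bar Q$ conserves the norm and $D$ and depends on a single angle. It is then integrable, and the present mechanism is absent. A fourth well supplies the second resonant angle and removes the threshold for the existence of chaos. The three main populations of the chaotic states stay close to $1/2$, $1/3$ and $1/6$ for all admissible $g$, while their time scale grows as $1/|g|$.

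In conclusion, a condensate in a strongly tilted infinite lattice has permanently localized chaotic states at arbitrarily weak nonlinearity. Both diagnostics used in Ref. [2], the spectrum of the mean position and the Lyapunov exponent, are established for these states, and the linear dependence of the exponent on $g$ is optimal. The theorem concerns the single-band model, and we have not sought realistic values of $\zeta_0$ and $\gamma$. It does not show that chaotic states are typical, nor does it exclude the spreading of other wave packets. These questions remain open.
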